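\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rcu}{\mathrm{rcu}}
\newcommand{\rcuhat}{\widehat{\mathrm{rcu}}}
\newcommand{\rhohat}{\hat{\rho}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\xbar}{\overline{x}}
\newcommand{\hover}{\overline{h}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Saddlepoint Approximations for Mismatched Decoding:\\
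A Short Proof via the Berry--Esseen Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the saddlepoint approximations of Scarlett,
Martinez and Guill\'en i F\`abregas for random-coding union bounds under
mismatched decoding. Fixed and varying rates are covered, as are lattice and
non-lattice information densities. The only limit theorem used is the
Berry--Esseen theorem, which is sharpened to a local estimate by taking
differences. This one estimate replaces the Edgeworth expansion and the three
local limit theorems of the original proof. One constant in the original
statement is defined through a lattice span which is not always the correct
one. The result is proved with the correct span, and an example shows that the
original inequality can be false when the two spans differ.
\end{abstract}

\section{Introduction}

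Random-coding union bounds are among the sharpest achievability results at
finite block lengths \cite{PPV}, but they are expectations over $n$-letter
sequences and are hard to evaluate. Scarlett, Martinez and Guill\'en i
F\`abregas \cite[Thms.~6 and~7]{SMG} gave single-letter saddlepoint
approximations of these bounds for an arbitrary decoding metric. Their result
determines the multiplicative constants and allows the rate to vary with the
block length. It therefore covers error exponents, moderate deviations and
second-order rates together.

Our aim is to prove this result from one elementary estimate. The error term in
the Berry--Esseen theorem has the same order as the probabilities to be
computed, so that theorem seems too weak to identify the constants. We will see
that the error term varies slowly enough to cancel.

\subsection{System Setup}

We fix finite alphabets $\Xc$ and $\Yc$, a memoryless channel $W(y|x)$, a
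decoding metric $q(x,y)\ge0$, an input distribution $Q$ and a parameter $s>0$.
Outputs having probability zero under $Q\times W$ are deleted from $\Yc$. The
$n$-fold products are written as $W^n$, $q^n$ and $Q^n$, and a code with $M$
codewords has rate $R=\frac1n\log M$. We let $(X,Y)\sim Q\times W$ and
$(\Xv,\Yv)\sim Q^n\times W^n$, and define
\begin{equation}
 i_s(x,y)\triangleq\log\frac{q(x,y)^s}{\sum_{\xbar}Q(\xbar)q(\xbar,y)^s},
 \qquad
 i_s^n(\xv,\yv)\triangleq\sum_{l=1}^n i_s(x_l,y_l).
\end{equation}
As in \cite{SMG}, we assume that the variance $U_s\triangleq\var[i_s(X,Y)]$ is
defined and positive. That is, $i_s(X,Y)$ is finite and not constant.

With $\overline{\Xv}\sim Q^n$, the pairwise error probability is
$p(\xv,\yv)\triangleq\PP[q^n(\overline{\Xv},\yv)\ge q^n(\xv,\yv)]$. The
quantities to be approximated are the following upper bounds on the error
probability of i.i.d.\ random coding:
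\begin{align}
 \rcu(n,M)&\triangleq\EE\big[\min\{1,(M-1)p(\Xv,\Yv)\}\big],\\
 \rcu_s(n,M)&\triangleq\EE\big[\min\{1,(M-1)e^{-i_s^n(\Xv,\Yv)}\}\big].
\end{align}

\subsection{Notation}

Logarithms are natural, $\one\{\cdot\}$ is the indicator function,
$\|\cdot\|$ is the supremum norm, and $\phi(z;\mu,V)$ is the Gaussian density
with mean $\mu$ and variance $V$. Implied constants and $o(1)$ terms may depend
on $(W,q,Q,s)$ and on other parameters declared to be fixed. They never depend
on $M$.

For a non-empty finite set $\Dc\subset(0,\infty)$, let $\langle\Dc\rangle$ be
the additive group that it generates. Either $\langle\Dc\rangle=h\ZZ$ for some
$h>0$, or $\langle\Dc\rangle$ has arbitrarily small positive elements, in which
case we put $h=0$. We say that $\Dc$ \emph{generates the span} $h$. The usual
lattice span of a finite set is the span generated by its positive differences,
with $h=0$ being the non-lattice case. Finally, we write
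\begin{equation}
 \psi(a)\triangleq\frac{a}{1-e^{-a}}\quad(a>0),\qquad\psi(0)\triangleq1 .
\end{equation}
This function is continuous and strictly increasing.

\subsection{Overview of Existing Derivations}

The proof in \cite[Apps.~E--F]{SMG}, summarized in \cite{SMG-ISIT}, starts from
the exponential tilting of Bahadur and Rao \cite{BR}. It treats the outer
expectation with an Edgeworth expansion in the non-lattice case and a local
limit theorem in the lattice case, and compares the remainders with the main
term in five regimes of the limiting rate. The pairwise error probability
requires two more local limit theorems, for non-identically distributed
summands. Atypical outputs are removed by the method of types.

An argument based on the Berry--Esseen theorem is given in \cite{Prefactor}. It
recovers the order of the prefactor found by Altu\u{g} and Wagner \cite{AW},
but only at fixed rates and without the constants. Derivations by complex
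integration and Laplace inversion appear in \cite{Complex,Laplace}. Honda
\cite{Honda15,Honda17} found the exact asymptotics of the error probability
itself, for fixed rates and maximum-likelihood decoding, using higher-order
expansions and bivariate local limit theorems. He also pointed out
\cite[Remark~1]{Honda15} that the earlier analysis of the pairwise error
probability does not use the correct lattice span.

Our tools come from probability theory. Deducing a local limit theorem from a
central one by extracting fair coin tosses from the summands is due to McDonald
\cite{McDonald}; see also \cite{DM}. R\"ollin and Ross \cite{RR} made this step
through Landau--Kolmogorov inequalities for integer-valued variables.
Lemma~\ref{lem:local} below combines these two ideas, applying them to one
difference at a time so that no lattice structure is needed. We keep the two
changes of measure and the restriction to typical outputs from \cite{SMG}. The
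treatment of the pairwise probability by a change of measure and a geometric
series goes back to \cite[Sec.~3.4.5]{Thesis} and \cite[Lemma~47]{PPV}.

\subsection{Contributions}

\begin{enumerate}
\item In Section~\ref{sec:local}, we prove a local estimate which holds for
lattice and non-lattice sums alike, and for summands that need not be
identically distributed.
\item In Section~\ref{sec:saddle}, we deduce both saddlepoint theorems of
\cite{SMG} from it. The estimates are uniform in the rate, so neither a
limiting rate nor the critical rate enters the proof.
\item The inequality in \cite[Thm.~7]{SMG} is proved with Honda's span. This is
the original statement whenever the two spans agree. In
Section~\ref{sec:example}, we show that the original statement is false in
general, so a correction cannot be avoided.
\end{enumerate}
The results of \cite{SMG} on cost-constrained ensembles are independent of the
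saddlepoint theorems and are not considered here.

\section{A Local Estimate}\label{sec:local}

We use two standard inequalities without proof. The Berry--Esseen theorem
\cite[Sec.~XVI.5]{Feller} states that if $Z_1,\dots,Z_n$ are independent and
their sum $S$ has mean $\mu$ and variance $V>0$, then
\begin{equation}
 D(z)\triangleq\PP[S<z]-\int_{-\infty}^z\phi(t;\mu,V)\,dt
 \quad\text{satisfies}\quad
 \|D\|\le\frac{6}{V^{3/2}}\sum_{l=1}^n\EE\big[|Z_l-\EE[Z_l]|^3\big].
 \label{eq:BE}
\end{equation}
Hoeffding's inequality \cite{Hoeffding} states that the empirical frequency of
an event in $n$ i.i.d.\ trials differs from its probability by more than
$\delta$ with probability at most $2e^{-2n\delta^2}$.

\begin{lem}\label{lem:local}
Fix $B>0$, $\eta>0$ and a non-empty finite set $\Dc\subset(0,\infty)$. Let
$Z_1,\dots,Z_n$ be independent with $|Z_l-\EE[Z_l]|\le B$. Suppose that, for
each $d\in\Dc$, at least $\eta n$ of the $Z_l$ have two atoms at distance $d$,
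each of probability at least $\eta$. Let $S=\sum_lZ_l$ have mean $\mu$ and
variance $V$. Then $V=\Theta(n)$, and for every interval $J$,
\begin{equation}
 \PP[S\in J]=\int_J\phi(t;\mu,V)\,dt+O(n^{-1/2}).\label{eq:global}
\end{equation}
Moreover, for each fixed positive $a\in\langle\Dc\rangle$ and every real $z$,
\begin{equation}
 \PP[z\le S<z+a]=a\,\phi(z;\mu,V)+O(n^{-3/4}).\label{eq:local}
\end{equation}
The implied constants depend only on $(B,\eta,\Dc)$ and, in \eqref{eq:local},
on $a$.
\end{lem}

\begin{IEEEproof}
A variable with two such atoms has variance at least $\eta^2d^2$, so
$\eta^3d^2n\le V\le B^2n$. Hence \eqref{eq:BE} gives
$\|D\|\le6B/\sqrt V=O(n^{-1/2})$, which implies \eqref{eq:global}.

Fix $d\in\Dc$ and write $\Delta g(z)\triangleq g(z+d)-g(z)$. We first show that
$\|\Delta^2D\|=O(1/n)$. Choose $n'=\lceil\eta n\rceil$ summands having two atoms
as in the statement. Each can be generated as follows: with probability $2\eta$
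it is decided by a fair coin toss between its two atoms, and otherwise it is
drawn from a residual distribution. The number $N$ of coins tossed is
$\mathrm{Bin}(n',2\eta)$. Given everything except the outcomes of the tosses,
$S$ is a constant plus $d$ times a $\mathrm{Bin}(N,\frac12)$ variable. The
conditional probabilities of $[z,z+d)$ and $[z+d,z+2d)$ are therefore $b_N(j)$
and $b_N(j+1)$ for some $j\in\ZZ$, where
\begin{equation}
 b_N(j)=2^{-N}\binom Nj
 =\frac1{2\pi}\int_{-\pi}^{\pi}
 \Big(\frac{1+e^{\mathrm{i}t}}2\Big)^Ne^{-\mathrm{i}jt}\,dt .
\end{equation}
These differ by at most
\begin{equation}
 \frac1{2\pi}\int_{-\pi}^{\pi}2\Big|\sin\frac t2\Big|\cos^N\frac t2\,dt
 =\frac4{\pi(N+1)} .
\end{equation}
Since $\EE[\frac1{N+1}]=\int_0^1(1-2\eta t)^{n'}dt\le\frac1{2\eta^2n}$, the
second difference of $\PP[S<z]$ is $O(1/n)$. The same holds for the Gaussian
term in $D$, because $\|\phi'\|\le1/V$. Thus $\|\Delta^2D\|=O(1/n)$.

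For any integer $L\ge1$, telescoping gives
\begin{equation}
 L\,\Delta D(z)=D(z+Ld)-D(z)
 -\sum_{j=0}^{L-1}\big(\Delta D(z+jd)-\Delta D(z)\big).
\end{equation}
The $j$-th term of the sum has magnitude at most $j\|\Delta^2D\|$. Taking
$L=\lceil n^{1/4}\rceil$, we obtain
\begin{equation}
 \|\Delta D\|\le\frac2L\|D\|+\frac L2\|\Delta^2D\|=O(n^{-3/4}).
\end{equation}
Every $a\in\langle\Dc\rangle$ is a finite sum of terms $\pm d$ with $d\in\Dc$,
so the triangle inequality yields $\|D(\cdot+a)-D\|=O(n^{-3/4})$. This is
\eqref{eq:local}, since $\int_z^{z+a}\phi=a\phi(z;\mu,V)+O(1/n)$.
\end{IEEEproof}

\section{Saddlepoint Approximations}\label{sec:saddle}

\subsection{Preliminary Definitions and Results}

Let $E_0(\rho)\triangleq-\log\EE[e^{-\rho i_s(X,Y)}]$, which is strictly concave
because $U_s>0$. We define
\begin{equation}
 \rhohat\triangleq\mathop{\arg\max}_{\rho\in[0,1]}\,\big(E_0(\rho)-\rho R\big),
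 \quad E_r\triangleq E_0(\rhohat)-\rhohat R,
 \quad c_1\triangleq R-E_0'(\rhohat),
 \quad c_2\triangleq-E_0''(\rhohat).
\end{equation}
The objective has derivative $-c_1$ at its maximizer, and so
\begin{equation}
 c_1>0\implies\rhohat=0,\qquad c_1<0\implies\rhohat=1.\label{eq:sign}
\end{equation}
We write $\PP^*$ and $\EE^*$ when the pairs $(X_l,Y_l)$ are i.i.d.\ with the
tilted distribution
\begin{equation}
 P^*(x,y)\triangleq Q(x)W(y|x)e^{E_0(\rhohat)-\rhohat\,i_s(x,y)}.
 \label{eq:tilt}
\end{equation}
Since $\rhohat\in[0,1]$, the masses of $P^*$ on the support of $Q\times W$ are
bounded away from zero uniformly in $R$. Differentiating $E_0$ shows that
$R-i_s(X,Y)$ has mean $c_1$ and variance $c_2$ under $P^*$. In particular,
$c_2=\Theta(1)$.

Both theorems concern the following quantity, for a suitable shift $u$:
\begin{equation}
 G_n(u)\triangleq\EE\big[\min\{1,Me^{-u-i_s^n(\Xv,\Yv)}\}\big].
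\end{equation}
Setting $S\triangleq nR-i_s^n(\Xv,\Yv)$ and
$k(z)\triangleq\min\{e^{-\rhohat z},e^{(1-\rhohat)z}\}$, we have from
\eqref{eq:tilt} that
\begin{equation}
 G_n(u)=e^{-nE_r}\,\EE^*\big[e^{-\rhohat S}\min\{1,e^{S-u}\}\big]
 =e^{-nE_r-\rhohat u}\,\EE^*[k(S-u)].\label{eq:change}
\end{equation}
Let $h\ge0$ be the lattice span of $i_s(X,Y)$. If $h>0$, then $S$ takes values
in a coset $\gamma_n+h\ZZ$. The saddlepoint approximation replaces the law of
$S$ in \eqref{eq:change} by a Gaussian density, sampled on this coset when
$h>0$. Accordingly, we put $f(z)\triangleq k(z-u)\phi(z;nc_1,nc_2)$ and
\begin{equation}
 A_n(u)\triangleq
 \begin{cases}
  \int_{-\infty}^{\infty}f(z)\,dz & h=0\\[1mm]
  h\sum_{j\in\ZZ}f(\gamma_n+jh) & h>0.
 \end{cases}
\end{equation}

\begin{prop}\label{prop:outer}
Uniformly in $M\ge1$ and $|u|\le\sqrt n$, we have $A_n(u)=\Omega(n^{-1/2})$ and
\begin{equation}
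 G_n(u)=A_n(u)\,e^{-nE_r-\rhohat u}\,(1+o(1)).\label{eq:outer}
\end{equation}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\subsection{Approximation for $\rcu_s(n,M)$}

The prefactor $\alpha_n$ of \cite{SMG} is $A_n(0)$, written there as two
integrals or sums over $z\ge0$ and $z<0$. The corresponding approximation is
$\rcuhat_s(n,M)\triangleq A_n(0)e^{-nE_r}$.

\begin{thm}[{\cite[Thm.~6]{SMG}}]\label{thm:rcus}
If $M_n\to\infty$, then $\rcuhat_s(n,M_n)/\rcu_s(n,M_n)\to1$.
\end{thm}
\begin{IEEEproof}
We have $(1-\frac1M)G_n(0)\le\rcu_s(n,M)\le G_n(0)$, so the claim is
Proposition~\ref{prop:outer} with $u=0$.
\end{IEEEproof}

\subsection{Approximation for $\rcu(n,M)$}

\subsubsection{Technical Assumptions}
For each $y$, let $\Xc_y\triangleq\{x:Q(x)W(y|x)>0\}$. Let $\Yc_1$ be the set of
outputs $y$ for which $q(\cdot,y)$ is not constant on $\Xc_y$. We make the same
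two assumptions as \cite{SMG}:
\begin{equation}
 q(x,y)>0\iff W(y|x)>0,\qquad\text{and}\qquad\Yc_1\ne\emptyset.
 \label{eq:assume}
\end{equation}

\subsubsection{Definitions}
By \eqref{eq:assume}, the distribution
$\Pt(x|y)\triangleq Q(x)e^{i_s(x,y)}$ has support $\Xc_y$. Let $v(y)$ be the
variance of $i_s(\cdot,y)$ under $\Pt(\cdot|y)$, which is positive for
$y\in\Yc_1$. With $P^*(y)$ denoting the marginal of \eqref{eq:tilt}, we have
\begin{equation}
 c_3\triangleq\sum_yP^*(y)v(y)=\Theta(1).
\end{equation}
Given a constant $\psi_s>0$, we define
$u_n\triangleq\log\frac{\sqrt{2\pi nc_3}}{\psi_s}$ and
\begin{align}
 \rcu_s^*(n,M)&\triangleq G_n(u_n)
 =\EE\bigg[\min\bigg\{1,\frac{M\psi_s}{\sqrt{2\pi nc_3}}
 e^{-i_s^n(\Xv,\Yv)}\bigg\}\bigg],\\
 \rcuhat_s^*(n,M)&\triangleq e^{-\rhohat u_n}A_n(u_n)\,e^{-nE_r}.
\end{align}
Splitting $e^{-\rhohat u_n}A_n(u_n)$ at $z=u_n$ shows that it is the prefactor
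$\beta_n$ of \cite{SMG}.

It remains to choose $\psi_s$. Let $h^*$ be the span generated by the
differences which occur at a \emph{common} output, namely
\begin{equation}
 \Dc^*\triangleq\big\{i_s(x,y)-i_s(\xbar,y):y\in\Yc_1,\ x,\xbar\in\Xc_y\big\}
 \cap(0,\infty).
\end{equation}
Up to the factor $s$, this is the span used in \cite{Honda15}. The choice in
\cite{SMG} is $\psi_s=\psi(\hover)$, where $\hover$ is the lattice span of the
pooled set $\Ic_s\triangleq\{i_s(x,y):y\in\Yc_1,\ x\in\Xc_y\}$. The elements of
$\Dc^*$ are differences of points of $\Ic_s$, and hence $\hover\le h^*$.
Equality holds whenever $h^*=0$. It also holds whenever the sets
$i_s(\Xc_y,y)$, $y\in\Yc_1$, have a common point, as they do in the examples of
\cite[Sec.~V]{SMG}.

\subsubsection{Main Result}

\begin{thm}[{\cite[Thm.~7]{SMG}, with the span corrected}]\label{thm:rcu}
Suppose that \eqref{eq:assume} holds, and let $\{M_n\}$ be any sequence of
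positive integers. For every fixed $\psi_s>0$, and in particular for
$\psi(\hover)$ and $\psi(h^*)$,
\begin{equation}
 \lim_{n\to\infty}\frac{\rcuhat_s^*(n,M_n)}{\rcu_s^*(n,M_n)}=1.
 \label{eq:ratio}
\end{equation}
For $\psi_s=\psi(h^*)$, we also have
\begin{equation}
 \rcu(n,M_n)\le\rcu_s^*(n,M_n)(1+o(1)).\label{eq:upper}
\end{equation}
\end{thm}
\begin{IEEEproof}
Since $u_n=O(\log n)$, \eqref{eq:ratio} is Proposition~\ref{prop:outer} with
$u=u_n$. For \eqref{eq:upper}, see Appendix~\ref{app:inner}.
\end{IEEEproof}

\subsection{Example}\label{sec:example}

The following example is not needed for the theorems. It shows that $h^*$
cannot be replaced by $\hover$ in \eqref{eq:upper}.

Take the binary symmetric channel with crossover probability $\frac1{10}$, and
let $q(x,y)=W(y|x)$, $Q=(\frac13,\frac23)$, $s=\frac12$ and $M_n=n$. The values
of $e^{i_s(x,y)}$ are $\frac95,\frac35$ for $y=0$, and $\frac97,\frac37$ for
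$y=1$. Thus $h^*=\log3$. On the other hand, $\hover=0$, since $\log\frac75$ is
not a rational multiple of $\log3$. The constant of \cite{SMG} is therefore
$\psi_s=1$.

With $w(y)\triangleq\sum_xQ(x)\sqrt{W(y|x)}$, direct substitution gives
$e^{-E_0(1)}=e^{-E_0(2)}=\sum_yw(y)^2$. Strict concavity then implies
$E_0'(1)>0$ and $E_0(\frac32)>E_0(1)$. Since $R\to0$, we have $\rhohat=1$ for
large $n$. Hence $P^*(y)=e^{E_0(1)}w(y)^2$, and
\begin{equation}
 Q(x)W(y|x)Q(\xbar)=e^{-E_0(1)}P^*(y)\Pt(x|y)\Pt(\xbar|y)\,
 e^{-(i_s(\xbar,y)-i_s(x,y))}.
\end{equation}
Under $P^*(y)\Pt(x|y)\Pt(\xbar|y)$, the difference $i_s(\xbar,y)-i_s(x,y)$ has
support $\{0,\pm\log3\}$, mean zero and variance $2c_3$. Let $T$ be a sum of
$n$ independent copies of it. Applying \eqref{eq:local} with $a=\log3$ at the
points $z=0,a,2a,\dots$ and using dominated convergence, we find that
\begin{equation}
 \EE[p(\Xv,\Yv)]=e^{-nE_0(1)}\,\EE\big[e^{-T}\one\{T\ge0\}\big]
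 =e^{-nE_0(1)}\frac{\psi(\log3)}{\sqrt{4\pi nc_3}}(1+o(1)).
\end{equation}
Markov's inequality gives $p\le e^{-i_s^n}$, and $\min\{1,t\}\ge t-t^{3/2}$ for
$t\ge0$. Therefore
\begin{equation}
 \rcu(n,n)\ge(n-1)\EE[p(\Xv,\Yv)]-n^{3/2}e^{-nE_0(3/2)},
\end{equation}
where the last term is exponentially smaller than the first. With $\psi_s=1$,
dropping the minimum gives $\rcu_s^*(n,n)\le ne^{-nE_0(1)}/\sqrt{2\pi nc_3}$.
We conclude that
\begin{equation}
 \liminf_{n\to\infty}\frac{\rcu(n,n)}{\rcu_s^*(n,n)}
 \ge\frac{\psi(\log3)}{\sqrt2}=\frac{3\log3}{2\sqrt2}>1.16 .
\end{equation}

\section{Discussion and Conclusion}

We have obtained the saddlepoint approximations of \cite{SMG} from the single
estimate \eqref{eq:local}, applied once to the tilted information density and
once to the metric of a competing codeword. The lattice structure matters only
through the admissible mesh $a$, which equals the span when the span is
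positive and is otherwise sent to zero. The fixed-rate expansions in
\cite[Sec.~V]{SMG} are evaluations of the explicit prefactors $\alpha_n$ and
$\beta_n$, and are unaffected apart from the value of $\psi_s$.

\appendix

\subsection{Proof of Proposition~\ref{prop:outer}}\label{app:outer}

By \eqref{eq:change}, we must compare $\EE^*[k(S-u)]$ with $A_n(u)$. Under
$\PP^*$, the sum $S$ has mean $nc_1$ and variance $nc_2$. It satisfies the
hypotheses of Lemma~\ref{lem:local}, where $\Dc$ is the set of positive
differences of the values of $i_s(X,Y)$, and $B$ and $\eta$ do not depend on
$R$. The effective width of $k$ is measured by
\begin{equation}
 m\triangleq\min\{\rhohat,1-\rhohat\},\qquad
 \ell\triangleq\min\{\sqrt n,1/m\}\ge1,
\end{equation}
where $1/0=\infty$.

\subsubsection{Size of the Main Term}
Let $\sigma=1$ if $\rhohat\le\frac12$, and $\sigma=-1$ otherwise, so that
$k(\sigma t)=e^{-mt}$ for $t\ge0$. By \eqref{eq:sign}, we have
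$\sigma c_1\ge0$ and $mc_1=0$. It follows that
\begin{equation}
 f(u+nc_1+\sigma t)=e^{-mt}\,\phi(u+\sigma t;0,nc_2)=\Omega(n^{-1/2})
 \qquad\text{for }0\le t\le(1+h)\ell,
\end{equation}
since $mt\le1+h$ and $|u+\sigma t|\le(2+h)\sqrt n$ in this range. If $h>0$, an
interval of length $(1+h)\ell$ contains at least $\ell/h$ points of
$\gamma_n+h\ZZ$. In both cases, we obtain
\begin{equation}
 A_n(u)=\Omega(\ell/\sqrt n),\label{eq:lower}
\end{equation}
which proves the first claim.

We also record a bound on Riemann sums. The function $f$ is log-concave, so its
level sets $\{f>t\}$, $t>0$, are bounded intervals. For any grid
$z_j=z_0+ja$, an interval $J$ contains $|J|/a$ grid points up to an error of
one. Integrating over $t$ gives
\begin{equation}
 \bigg|a\sum_jf(z_j)-\int f\bigg|\le a\|f\|\le\frac a{\sqrt{2\pi nc_2}}.
 \label{eq:riemann}
\end{equation}

\subsubsection{The Case $\ell=\sqrt n$}
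We have $k(z-u)=\int_0^1\one\{z\in J_t\}\,dt$, where each
$J_t=\{z:k(z-u)>t\}$ is an interval. Hence \eqref{eq:global} and
\eqref{eq:riemann} give
\begin{equation}
 \EE^*[k(S-u)]=\int f+O(n^{-1/2})=A_n(u)+O(n^{-1/2}).
\end{equation}
This proves \eqref{eq:outer}, because $A_n(u)=\Omega(1)$ by \eqref{eq:lower}.

\subsubsection{The Case $\ell=1/m$}
If $h>0$, take $a=h$ and $z_j=\gamma_n+jh$. If $h=0$, fix any positive
$a\in\langle\Dc\rangle$ and take $z_j=ja$. Let $S'$ be the largest grid point
not exceeding $S$. Since $k(z)\le e^{-m|z|}$, we have
$\sum_jk(z_j-u)\le2/(1-e^{-ma})\le2+2\ell/a$. Multiplying \eqref{eq:local} at
$z=z_j$ by $k(z_j-u)$ and summing over $j$ therefore yields
\begin{equation}
 \EE^*[k(S'-u)]=a\sum_jf(z_j)+O(\ell n^{-3/4}).\label{eq:cells}
\end{equation}
By \eqref{eq:lower}, the remainder is $O(n^{-1/4})A_n(u)$.

If $h>0$, then $S'=S$ and the main term in \eqref{eq:cells} is $A_n(u)$, so the
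proof is complete. If $h=0$, then \eqref{eq:lower} and \eqref{eq:riemann} show
that the main term differs from $A_n(u)$ by at most $CaA_n(u)$, with $C$
independent of $a$. Moreover, $k(S-u)/k(S'-u)\in[e^{-a},e^a]$, because $\log k$
is $1$-Lipschitz. Thus
\begin{equation}
 e^{-a}(1-Ca)-o(1)\le\frac{\EE^*[k(S-u)]}{A_n(u)}\le e^a(1+Ca)+o(1),
\end{equation}
uniformly in $M$ and $u$ for each fixed $a$. As $a$ can be arbitrarily small,
\eqref{eq:outer} follows.

\subsection{Proof of \eqref{eq:upper}}\label{app:inner}

Fix $(\xv,\yv)$ of positive probability, and put $t=i_s^n(\xv,\yv)$. Let
$T\triangleq\sum_li_s(\widetilde X_l,y_l)$, where the
$\widetilde X_l\sim\Pt(\cdot|y_l)$ are independent. For a given $\yv$, the
quantity $i_s^n$ is a strictly increasing function of $q^n$. Also,
$Q(x)=\Pt(x|y)e^{-i_s(x,y)}$ whenever $q(x,y)>0$, and codewords with $q^n=0$ do
not contribute to $p$. Hence
\begin{equation}
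 p(\xv,\yv)=\EE\big[e^{-T}\one\{T\ge t\}\big]\le e^{-t}.\label{eq:pair}
\end{equation}

Let $\Fc_n$ be the set of sequences $\yv$ in which every $y$ has empirical
frequency within $n^{-1/4}$ of $P^*(y)$. For $\yv\in\Fc_n$, each output occurs
$\Omega(n)$ times. Lemma~\ref{lem:local} thus applies to $T$ with $\Dc=\Dc^*$,
uniformly over such $\yv$, and $V=\sum_lv(y_l)=nc_3+O(n^{3/4})$. For fixed
positive $a\in\langle\Dc^*\rangle$, we obtain from \eqref{eq:local} that
\begin{equation}
 p(\xv,\yv)\le\sum_{j\ge0}e^{-t-ja}\,\PP\big[t+ja\le T<t+(j+1)a\big]
 \le e^{-t}\bigg(\frac{\psi(a)}{\sqrt{2\pi V}}+O(n^{-3/4})\bigg).
\end{equation}
We take $a=h^*$ if $h^*>0$, and take $a$ arbitrarily small otherwise. In either
case, there is a non-negative sequence $\epsilon_n\to0$, independent of $M$,
$\xv$ and $\yv$, such that
\begin{equation}
 p(\xv,\yv)\le(1+\epsilon_n)\,e^{-u_n-i_s^n(\xv,\yv)}
 \qquad\text{for }\yv\in\Fc_n.
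\end{equation}

For $\yv\notin\Fc_n$, we use \eqref{eq:pair} to write
$\min\{1,Mp\}\le(Me^{-i_s^n})^{\rhohat}$. Together with \eqref{eq:tilt}, these
two bounds give
\begin{equation}
 \rcu(n,M)\le(1+\epsilon_n)G_n(u_n)+e^{-nE_r}\,\PP^*[\Yv\notin\Fc_n].
\end{equation}
Hoeffding's inequality bounds the last probability by $2|\Yc|e^{-2\sqrt n}$. On
the other hand, $e^{-\rhohat u_n}=\Omega(n^{-1/2})$, so
Proposition~\ref{prop:outer} gives $G_n(u_n)=\Omega(n^{-1}e^{-nE_r})$. The
second term is therefore $o(G_n(u_n))$, which proves \eqref{eq:upper}.

\begin{thebibliography}{99}

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite
blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5,
pp.~2307--2359, 2010.

\bibitem{SMG}
J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Mismatched decoding:
Error exponents, second-order rates and saddlepoint approximations,''
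\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014, arXiv:1303.6166.

\bibitem{SMG-ISIT}
J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``The saddlepoint
approximation: Unified random coding asymptotics for fixed and varying rates,''
in \emph{IEEE Int. Symp. Inf. Theory}, 2014, arXiv:1402.3941.

\bibitem{BR}
R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,''
\emph{Ann. Math. Statist.}, vol.~31, pp.~1015--1027, 1960.

\bibitem{Prefactor}
J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``A derivation of the
asymptotic random-coding prefactor,'' in \emph{Allerton Conf. Comm., Control
and Comp.}, 2013, arXiv:1306.6203.

\bibitem{AW}
Y.~Altu\u{g} and A.~B. Wagner, ``Refinement of the random coding bound,''
arXiv:1312.6875.

\bibitem{Complex}
A.~Martinez, J.~Scarlett, M.~Dalai, and A.~Guill\'en i F\`abregas, ``A
complex-integration approach to the saddlepoint approximation for random-coding
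bounds,'' in \emph{Int. Symp. Wireless Comm. Systems}, 2014.

\bibitem{Laplace}
J.~Font-Segura, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Asymptotics of
the random coding union bound,'' in \emph{Int. Symp. Inf. Theory and Its
Applications}, 2018.

\bibitem{Honda15}
J.~Honda, ``Exact asymptotics for the random coding error probability,'' 2015,
arXiv:1506.03355.

\bibitem{Honda17}
J.~Honda, ``Comprehensive analysis on exact asymptotics of random coding error
probability,'' 2017, arXiv:1707.04401.

\bibitem{McDonald}
D.~R. McDonald, ``On local limit theorem for integer-valued random variables,''
\emph{Theory Probab. Appl.}, vol.~24, 1979.

\bibitem{DM}
B.~Davis and D.~McDonald, ``An elementary proof of the local central limit
theorem,'' \emph{J. Theoret. Probab.}, vol.~8, pp.~693--701, 1995.

\bibitem{RR}
A.~R\"ollin and N.~Ross, ``Local limit theorems via Landau--Kolmogorov
inequalities,'' \emph{Bernoulli}, vol.~21, no.~2, pp.~851--880, 2015.

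\bibitem{Thesis}
Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D.
dissertation, Princeton University, 2010.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications},
vol.~2, 2nd~ed. Wiley, 1971.

\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random
variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\end{thebibliography}

\end{document}
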